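\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Aut{\mathrm{Aut}}
\def\LAut{\mathrm{LAut}}
\def\Fut{\mathrm{Fut}}
\def\Ric{\mathrm{Ric}}
\def\tr{\mathrm{tr}}
\def\SL{\mathrm{SL}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}
\def\cM{\mathcal{M}}
\def\cY{\mathcal{Y}}
\def\ft{\mathfrak{t}}
\def\om{\omega}
\def\Om{\Omega}
\def\ep{\varepsilon}
\def\bS{\overline{S}}

\title[Torus actions, equivariant modifications and cscK metrics]{Torus actions, equivariant modifications\\ and cscK metrics}
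\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the blow-up problem for constant scalar curvature K\"ahler (cscK) metrics in the presence of a group action. We show that any projective variety with an action of a non-trivial algebraic torus has an equivariant modification that carries a cscK metric. When the torus has no dense orbit, a single modification carries K\"ahler metrics of positive, zero and negative constant scalar curvature. We then extend the result to all horospherical actions of positive rank of connected reductive groups, except for those of rank one with a dense orbit, where it fails.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Deciding which projective manifolds carry a constant scalar curvature K\"ahler metric (cscK metric for short) is one of the main problems in K\"ahler geometry. There are many obstructions: the automorphism group must be reductive \cite{Mat,Lich}, the Futaki invariant must vanish \cite{Fut}, and a stability condition must hold \cite{Don}. None of them is a birational invariant. By analogy with Taubes' theorem on anti-self-dual metrics, it has been conjectured that they all disappear after sufficiently many blow-ups (see \cite{Tip14} and \cite[Section 3]{Sze}). The birational form of this conjecture was recently proved by Sj\"ostr\"om Dyrefelt \cite{SD}, who produces a cscK metric on the blow-up of the base locus of a sufficiently positive Lefschetz pencil.

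Such a blow-up destroys the continuous symmetries of the manifold, and this is how the first two obstructions are removed. In this paper, we consider the equivariant problem, in which the symmetries have to be kept.

\begin{definition}
Let $G$ be an algebraic group acting on a projective variety $X$. A {\it $G$-modification} of $X$ is a $G$-equivariant birational morphism $Y\to X$ from a smooth projective $G$-variety $Y$.
\end{definition}

The question is whether $X$ has a $G$-modification with a cscK metric. General points and general pencils are no longer available as centres, and the Futaki invariant has to be controlled. The general results that we know of concern surfaces. Tipler \cite{Tip14} gave a positive answer for toric surfaces. Scalar-flat and cscK metrics with a circle symmetry on blown-up ruled surfaces were constructed by LeBrun \cite{LeB}, Kim--LeBrun--Pontecorvo \cite{KLP} and Rollin--Singer \cite{RS2}. In higher dimension, the blow-up theorems of \cite{AP,APS,BJT} start from a space that already has a canonical metric, or a coercive Mabuchi energy.

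Our main result settles the equivariant problem for all torus actions, in every dimension and complexity.

\begin{theorem}
\label{theo:torus}
Let $X$ be a projective variety with an effective action of a non-trivial algebraic torus $T$. Then there is a $T$-modification $Y\to X$ such that:
\begin{enumerate}
\item[(i)] $Y$ carries a cscK metric of positive scalar curvature in a rational K\"ahler class;
\item[(ii)] if $T$ has no dense orbit, $Y$ also carries a cscK metric of negative scalar curvature in a rational K\"ahler class, and a scalar-flat K\"ahler metric.
\end{enumerate}
\end{theorem}

The hypothesis in (ii) is necessary, as a toric manifold has a non-zero effective anticanonical divisor.

We then turn to non-abelian groups. An action of a connected reductive group $G$ on $X$ is {\it horospherical} if the stabiliser of a general point contains a maximal unipotent subgroup. In that case, $X$ contains a dense $G$-stable open subset $G/S\times C$, where $G$ acts trivially on $C$, the normaliser $P$ of $S$ is parabolic, and $P/S$ is a torus (see \cite[Section 2]{Knop} or \cite[Section 7]{Tim}). The dimensions $r$ of $P/S$ and $d$ of $C$ are the {\it rank} and the {\it complexity} of the action. Any torus action is horospherical.

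\begin{theorem}
\label{theo:horo}
Let $X$ be a projective variety with a horospherical action of a connected reductive group $G$, of rank $r\geq 1$ and complexity $d$. Assume that $(r,d)\neq(1,0)$. Then $X$ has a $G$-modification that carries a cscK metric of positive scalar curvature. If $d\geq 1$, this modification also carries cscK metrics of zero and of negative scalar curvature.
\end{theorem}

The following proposition shows that the excluded case is a true exception. It also shows that, in contrast with \cite{Tip14}, blowing up fixed points is not enough from dimension three on.

\begin{proposition}
\label{prop:sharp}
The following hold.
\begin{enumerate}
\item[(i)] The Hirzebruch surface $\FF_2$, on which $\SL_2$ acts with $(r,d)=(1,0)$, has no $\SL_2$-modification with a cscK metric.
\item[(ii)] In each dimension $n\geq 3$, there is a projective toric manifold none of whose iterated blow-ups at torus fixed points admits a cscK metric.
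\end{enumerate}
\end{proposition}

\begin{remark}
If $r=0$, then $X$ is equivariantly and birationally dominated by a product $G/P\times Z$, with $G$ acting trivially on $Z$. The problem then reduces to the non-equivariant one, solved in \cite{SD}. Our proofs do not use that result.
\end{remark}

Let us describe the proof of Theorem \ref{theo:torus}. The variety $X$ is equivariantly birational to a product $B\times(\P^1)^r$. We replace $B$ by a double cover $B'$ with ample canonical bundle, and divide $B'\times(\P^1)^r$ by an involution that also rotates one of the $\P^1$ factors. This gives a cscK orbifold $V$, still birational to $X$. For surfaces, such orbifolds were introduced by Rollin and Singer \cite{RS1,RS2}. If $B$ is well chosen, the map $V\dashrightarrow X$ is given by monomials, and it can be resolved by a morphism $Y\to V$ of Fano type. A theorem of Boucksom, Jonsson and Trusiani \cite{BJT}, which is our main analytic input, then provides extremal metrics on $Y$. We arrange for the inversion of the torus, which acts on $V$ but usually not on $X$, to lift to $Y$. This forces the Futaki invariant to vanish. Finite groups were used in the same way for blow-ups of toric surfaces in \cite[Theorem 2.2]{Tip24}, see also \cite{LS}.

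For Theorem \ref{theo:horo}, the model is a bundle over $G/P$, and the inversion is lost. Instead, we blow up the fibre so that its Futaki invariant vanishes transversally. This condition survives an adiabatic perturbation.

The paper is organised as follows. Section \ref{sec:background} gathers the results on the Futaki invariant and the Mabuchi energy that we need. Theorem \ref{theo:torus} is proved in Section \ref{sec:torus}. In Section \ref{sec:horo}, we prove Theorem \ref{theo:horo} and Proposition \ref{prop:sharp}. Section \ref{sec:discuss} lists some questions that we leave open.

\subsection*{Notations}
Varieties are irreducible and defined over $\C$, and group actions are algebraic. For an algebraic torus $T$, we denote by $T_c$ its maximal compact subgroup and by $\ft$ the Lie algebra of $T_c$. For a projective manifold $Y$, $\LAut(Y)$ is the maximal connected linear subgroup of $\Aut(Y)$. We normalise $dd^c$ so that the Ricci form $\Ric(\nu)=-dd^c\log\nu$ of a volume form represents $c_1(Y)$. If $\dim Y=n$, the scalar curvature of a K\"ahler form is $S(\om)=\tr_\om\Ric(\om^n)$. Its average is $\bS_\alpha=n\,c_1(Y)\cdot\alpha^{n-1}/\alpha^n$, where $\alpha=[\om]$.

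\section{Background on cscK metrics and resolutions}
\label{sec:background}

\subsection{The Futaki invariant}
Let $Y$ be a projective manifold of dimension $n$, and let $T\subset\LAut(Y)$ be a torus. Any $T_c$-invariant closed real $(1,1)$-form $\om$ has a moment map $\mu:Y\to\ft^*$, unique up to a constant, such that $\om+\mu$ is equivariantly closed. If $\om$ is K\"ahler, the Futaki invariant
$$
\Fut_\alpha=\int_Y(S(\om)-\bS_\alpha)\,\mu\,\om^n\ \in\ft^*
$$
only depends on $\alpha=[\om]$. For a $T_c$-invariant volume form $\nu$, the form $\Ric(\nu)$ has a canonical moment map $\lambda_\nu$: up to a universal factor, $\langle\lambda_\nu,\xi\rangle$ is the divergence of $J\xi$ with respect to $\nu$. The sum $\Ric(\nu)+\lambda_\nu$ represents the equivariant Chern class $c_1^T(Y)$. As $\int_Y\lambda_\nu\,\nu=0$, we obtain, with $A=[\om+\mu]$,
\begin{equation}
\label{eq:futaki}
\Fut_\alpha=\int_Y c_1^T(Y)\,A^n-\frac{\bS_\alpha}{n+1}\int_Y A^{n+1}.
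\end{equation}

\begin{lemma}
\label{lem:futaki}
Assume that $T$ is a maximal torus of $\LAut(Y)$, and let $\alpha$ be a K\"ahler class.
\begin{enumerate}
\item[(i)] If $\alpha$ contains an extremal metric and $\Fut_\alpha=0$, then $\alpha$ contains a $T_c$-invariant cscK metric.
\item[(ii)] If $\iota\in\Aut(Y)$ preserves $\alpha$ and satisfies $\iota t\iota^{-1}=t^{-1}$ for all $t\in T$, then $\Fut_\alpha=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Calabi's structure theorem \cite{Cal}, after applying an automorphism in $\LAut(Y)$, the extremal metric is $T_c$-invariant and its scalar curvature is an affine function of $\mu$. The vanishing of $\Fut_\alpha$ then gives $\int_Y(S-\bS_\alpha)^2\om^n=0$, which is (i). In (ii), naturality of the Futaki invariant gives $\Fut_\alpha(\xi)=\Fut_\alpha(-\xi)$ for all $\xi\in\ft$.
\end{proof}

\subsection{Coercivity of the Mabuchi energy}
We refer to \cite{BJT} for the material of this section. Let $V$ be a normal projective $T$-variety of dimension $n$ with klt singularities, and let $\om$ be a $T_c$-invariant K\"ahler form on $V$. Let $\nu$ be the measure defined by a smooth invariant Hermitian metric on $K_V$. We denote by $\cE^1(\om)^{T_c}$ the space of invariant $\om$-psh functions of finite energy, and we set $\om_\varphi=\om+dd^c\varphi$. On this space, we consider
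$$
E_\om(\varphi)=\frac1{n+1}\sum_{j=0}^n\int_V\varphi\,\om_\varphi^j\wedge\om^{n-j},\qquad
R_\om(\varphi)=\sum_{j=0}^{n-1}\int_V\varphi\,\Ric(\nu)\wedge\om_\varphi^j\wedge\om^{n-1-j},
$$
the functional $J_\om(\varphi)=\int_V\varphi\,\om^n-E_\om(\varphi)$, and the Mabuchi energy
$$
\cM_\om(\varphi)=\int_V\log\Big(\frac{\om_\varphi^n}{\nu}\Big)\om_\varphi^n-R_\om(\varphi)+\bS_{[\om]}\,E_\om(\varphi)\ \in\R\cup\{+\infty\}.
$$
Both $J_\om$ and $\cM_\om$ only depend on the current $\om_\varphi$, on which $T$ acts by pullback. We say that $\cM_\om$ is {\it coercive modulo $T$} if there are $\delta,C>0$ such that
$$
\cM_\om(\varphi)\geq\delta\inf_{t\in T}J_\om(t\cdot\varphi)-C\qquad\text{for all }\varphi\in\cE^1(\om)^{T_c}.
$$

\begin{theorem}[\cite{BDL,AJL}]
\label{theo:AJL}
If $V$ is smooth, $T$ is a maximal torus of $\LAut(V)$ and $[\om]$ contains a cscK metric, then $\cM_\om$ is coercive modulo $T$.
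\end{theorem}

A modification $\pi:Y\to V$ is of {\it Fano type} if there is an effective $\Q$-divisor $\Gamma$ on $Y$ such that $(Y,\Gamma)$ is klt and $-(K_Y+\Gamma)$ is $\pi$-ample.

\begin{theorem}[{\cite[Theorem A]{BJT}, with \cite{CC,He}}]
\label{theo:BJT}
Assume that $\cM_\om$ is coercive modulo $T$. Let $\pi:Y\to V$ be a $T$-modification of Fano type, such that $T$ is a maximal torus of $\LAut(Y)$. Let $(\om_j)$ be $T_c$-invariant K\"ahler forms on $Y$ that converge smoothly to $\pi^*\om$, with $\om_j\geq(1-\ep_j)\pi^*\om$ and $\ep_j\to0$. Then $[\om_j]$ contains an extremal metric for $j$ large enough.
\end{theorem}

More precisely, \cite{BJT} transfers coercivity of the {\it relative} Mabuchi energy from $\om$ to $\om_j$, and the extremal metric then comes from \cite{CC,He}. A Mabuchi energy that is bounded below is $T$-invariant, so the relative and the absolute versions agree on $V$.

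We will check the hypothesis of Theorem \ref{theo:BJT} on a double cover.

\begin{lemma}
\label{lem:descent}
Let $W$ be a projective manifold and $T$ a maximal torus of $\LAut(W)$. Let $\sigma$ be an involution of $W$ that commutes with $T$ and whose fixed locus has codimension at least two. Denote by $q:W\to V=W/\langle\sigma\rangle$ the quotient, and let $\om$ be a $T_c$-invariant K\"ahler form on $V$. If $[q^*\om]$ contains a cscK metric, then $\cM_\om$ is coercive modulo $T$.
\end{lemma}

\begin{proof}
The form $\theta=q^*\om$ is smooth and semipositive. Let $\om_W=\theta+dd^cu$ be a K\"ahler form, with $u$ smooth and $T_c$-invariant. As $q$ is \'etale in codimension one, we have $K_W=q^*K_V$. Hence $q^*\nu$ is a smooth positive volume form on $W$, with Ricci form $q^*\Ric(\nu)$, and we use it to define $\cM_{\om_W}$. Note also that $\bS_{[\om_W]}=\bS_{[\om]}$.

For $\varphi\in\cE^1(\om)^{T_c}$, set $\psi=q^*\varphi-u$, so that $\om_W+dd^c\psi=q^*\om_\varphi$. If $\varphi$ is bounded, the cocycle relations for the energies on $W$ give
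$$
2E_\om(\varphi)=E_\theta(u)+E_{\om_W}(\psi),\qquad 2R_\om(\varphi)=R_\theta(u)+R_{\om_W}(\psi).
$$
By decreasing approximation, $\psi\in\cE^1(\om_W)^{T_c}$ and these identities hold for any $\varphi$. The entropy term is multiplied by two under pullback. Thus
$$
2\cM_\om(\varphi)=\cM_{\om_W}(\psi)+C_1,\qquad
2J_\om(\varphi)=J_{\om_W}(\psi)+\int_W\psi\,(\theta^n-\om_W^n)+C_2,
$$
with $C_1$ and $C_2$ independent of $\varphi$. The last integral is uniformly bounded, because $\theta^n-\om_W^n$ is smooth with integral zero, and $\psi-\sup\psi$ is uniformly bounded in $L^1$. Finally, $\om_\varphi\mapsto q^*\om_\varphi$ commutes with the action of $T$. The result follows from Theorem \ref{theo:AJL} applied to $W$.
\end{proof}

\section{Torus actions}
\label{sec:torus}

In this section, $X$ is a projective variety of dimension $n$ with an effective action of $T\simeq(\C^*)^r$, where $r\geq1$. We set $d=n-r$. By equivariant resolution of singularities, we may assume that $X$ is smooth.

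\subsection{An orbifold model}
\label{sec:orbifold}
Fix an equivariant embedding $X\subset\P^N$, with $T$ acting diagonally on the coordinates $s_0,\dots,s_N$, none of which vanishes identically on $X$. The rational functions $u_j=s_j/s_0$ are eigenvectors for $T$. As the action is effective, their weights $m_j$ generate the character lattice $\Z^r$. We can thus pick Laurent monomials $z_1,\dots,z_r$ in the $u_j$'s whose weights form the standard basis, and write
\begin{equation}
\label{eq:uj}
u_j=f_j\,z^{m_j},\qquad f_j\in k:=\C(X)^T.
\end{equation}
Eigenvectors of distinct weights are linearly independent over $k$. Hence the $z_i$'s are algebraically independent over $k$, and $\C(X)=k(z_1,\dots,z_r)$.

Let $B$ be a smooth projective model of $k$ on which the zeros and poles of all the $f_j$'s lie in a reduced simple normal crossing (snc) divisor $\Delta$. It has dimension $d$.

Assume first that $d\geq1$. Choose a very ample divisor $H$ on $B$ such that $K_B+H$ is ample. Take general members $H_0\in|H|$ and $D\in|2H|$, so that $\Delta'=\Delta+H_0+D$ is snc, and a function $g\in k$ with divisor $D-2H_0$. Let
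$$
p:B'\to B
$$
be the normalisation of $B$ in $k(\sqrt g)$, with covering involution $\tau$. This is a double cover branched along $D$. The variety $B'$ is smooth, the reduced divisor $p^{-1}(\Delta')$ is snc, and $K_{B'}=p^*(K_B+H)$ is ample. We set
$$
W=B'\times(\P^1)^r,
$$
with the standard action of $T$ on the coordinates $w_1,\dots,w_r$ of $(\P^1)^r$. As $B'$ has no non-zero holomorphic vector field, $T$ is a maximal torus of $\LAut(W)$. Consider the two commuting involutions
$$
\sigma(b,w_1,\dots,w_r)=(\tau(b),-w_1,w_2,\dots,w_r),\qquad
\iota(b,w_1,\dots,w_r)=(b,w_1^{-1},\dots,w_r^{-1}).
$$
The first one commutes with $T$, and its fixed locus $p^{-1}(D)\times\{0,\infty\}\times(\P^1)^{r-1}$ has codimension two. Our model is the quotient
$$
q:W\to V:=W/\langle\sigma\rangle .
$$
It is a $\Q$-factorial klt projective variety with an action of $T\rtimes\langle\iota\rangle$, and it has a $T$-invariant morphism $V\to B$. Its function field is $k(\sqrt g\,w_1,w_2,\dots,w_r)$. Setting
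\begin{equation}
\label{eq:zw}
z_1=\sqrt g\,w_1,\qquad z_i=w_i\quad(2\leq i\leq r),
\end{equation}
we obtain a $T$-equivariant birational map $[u_0:\dots:u_N]:V\dashrightarrow X$.

Let $\partial W$ be the complement of $(B'\setminus p^{-1}(\Delta'))\times(\C^*)^r$ in $W$, and let $\partial V$ be its image in $V$. We view both as reduced divisors. They are stable under $T$ and $\iota$. By \eqref{eq:uj} and \eqref{eq:zw}, {\it the functions $u_j$ are units on $V\setminus\partial V$}.

If $d=0$, we simply take $V=W=(\P^1)^n$ and $z_i=w_i$. Then $\partial V$ is the toric boundary and $\iota$ is defined as above.

\subsection{A symmetric resolution}

\begin{proposition}
\label{prop:resolution}
There is a $T\rtimes\langle\iota\rangle$-modification $\pi:Y\to V$ such that:
\begin{enumerate}
\item[(i)] the induced birational map $Y\dashrightarrow X$ is a morphism;
\item[(ii)] $\pi$ is of Fano type;
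\item[(iii)] $T$ is a maximal torus of $\LAut(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first resolve $V$. Near a fixed point of $\sigma$, there are local coordinates $(x,y,x_3,\dots,x_n)$ on $W$ in which $\sigma$ changes the signs of $x$ and $y$ only, and $\partial W$ is a union of coordinate hyperplanes that contains $\{xy=0\}$. Let $V_1\to V$ be the blow-up of the reduced singular locus (if $d=0$, then $V_1=V$). Over such a neighbourhood, $V_1$ is covered by two charts, with coordinates
$$
(x^2,y/x,x_3,\dots,x_n)\qquad\text{and}\qquad(x/y,y^2,x_3,\dots,x_n).
$$
So $V_1$ is smooth, and the reduced preimage $\partial V_1$ of $\partial V$ is snc. As the coordinate changes are monomial, $K_{V_1}+\partial V_1$ is the pullback of $K_V+\partial V$. The group $T\rtimes\langle\iota\rangle$ acts on $V_1$.

The $u_j$'s are units off $\partial V_1$, so that locally each of them is a unit times a Laurent monomial in equations of the components of $\partial V_1$. Choose an effective divisor $Q$ supported on $\partial V_1$ such that
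$$
\mathfrak b=\sum_j u_j\,\cO_{V_1}(-Q)
$$
is contained in $\cO_{V_1}$, and set $\mathfrak c=\mathfrak b\cdot\iota^*\mathfrak b$. The ideal $\mathfrak c$ is invariant under $T\rtimes\langle\iota\rangle$, and it is locally generated by monomials in those equations.

We now use functorial principalisation \cite[Theorem 3.35]{Kol}. To a non-zero ideal on a smooth variety, it assigns a sequence of blow-ups with smooth centres that makes the ideal invertible. This assignment commutes with smooth morphisms, and hence with group actions \cite[3.9.1]{Kol}. Let $Y\to V_1$ be the principalisation of $\mathfrak c$, and let $\pi:Y\to V$ be the composition. It is equivariant under $T\rtimes\langle\iota\rangle$. The factors of an invertible ideal are invertible, so $\mathfrak b\cdot\cO_Y$ is invertible and $[u_0:\dots:u_N]$ is a morphism on $Y$. This is (i).

Near a point of $V_1$ that lies on exactly $l$ components of $\partial V_1$, their equations define a smooth morphism to $\C^l$, and $\mathfrak c$ is the pullback of a monomial ideal $\mathfrak c_0$. The principalisation of $\mathfrak c_0$ is $(\C^*)^l$-equivariant, so it is a toric morphism between smooth toric varieties. By functoriality, $Y\to V_1$ is locally a smooth base change of this toric morphism. It follows that $\pi$ is an isomorphism over $V\setminus\partial V$, that the reduced divisor $\partial Y=\pi^{-1}(\partial V)$ is snc, and that
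$$
K_Y+\partial Y=\pi^*(K_V+\partial V).
$$
As $V$ is $\Q$-factorial, there is an effective $\pi$-exceptional divisor $F$ such that $-F$ is $\pi$-ample \cite[Lemma 2.62]{KM}. It is supported on $\partial Y$, while the support of $\pi^*\partial V$ is all of $\partial Y$. For a small rational $\ep>0$, the divisor
$$
\Gamma=\partial Y-\ep\,\pi^*\partial V+\ep^2F
$$
therefore has snc support and coefficients in $(0,1)$. Moreover,
$$
-(K_Y+\Gamma)=-\pi^*\big(K_V+(1-\ep)\partial V\big)-\ep^2F
$$
is $\pi$-ample. This is (ii).

Let $T'\subset\LAut(Y)$ be a torus that contains $T$. Its general orbits have dimension $\dim T'$, which gives (iii) when $d=0$. Assume that $d\geq1$. By Blanchard's lemma \cite[Theorem 7.2.1]{Bri}, the action of $T'$ descends to $V$ and to $B$. It preserves the singular locus of $V$, and thus its image $D\subset B$. A holomorphic vector field on $B$ that is tangent to $D$ lifts to $B'$, so it vanishes. Hence $T'$ acts trivially on $B$, and its general orbits have dimension at most $r$. We conclude that $T'=T$.
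\end{proof}

\subsection{Existence of the metrics}
Theorem \ref{theo:torus} is the first part of the following proposition. The second part will be used in Section \ref{sec:horo}.

\begin{proposition}
\label{prop:metrics}
The manifold $Y$ of Proposition \ref{prop:resolution} satisfies (i) and (ii) in Theorem \ref{theo:torus}. Moreover, there are a cscK class $\alpha$ and a class $h\in H^{1,1}(Y,\R)$ such that
\begin{equation}
\label{eq:direction}
\Fut_{\alpha+sh}=0\ \text{ for all small } s,\qquad \frac{d}{ds}\Big|_{s=0}\bS_{\alpha+sh}\neq0,
\end{equation}
with $\bS_\alpha=0$ if $d\geq1$, and $\bS_\alpha>0$ if $d=0$.
\end{proposition}

\begin{proof}
Fix a rational ample class $\gamma$ on $Y$ that is $\iota$-invariant, and a $T_c$-invariant K\"ahler form $\om_Y\in\gamma$.

Assume that $d\geq1$. We denote by $h$ the pullback of $c_1(K_B+H)$ to $V$ or to $Y$. For $a>0$, the class $\beta_a=c_1(V)+(a+1)h$ on $V$ is $\iota$-invariant, and
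$$
q^*\beta_a=a\,c_1(K_{B'})+c_1\big((\P^1)^r\big).
$$
In particular $\beta_a$ is ample. By the Aubin--Yau theorem, $q^*\beta_a$ contains a product of K\"ahler--Einstein metrics, whose scalar curvature is the constant $r-d/a$. Set $a_0=d/r$, and let $\om\in\beta_{a_0}$ be a $T_c$-invariant K\"ahler form on $V$. By Lemma \ref{lem:descent}, $\cM_\om$ is coercive modulo $T$.

For $a,\delta>0$, consider the K\"ahler classes
$$
\alpha(a,\delta)=\pi^*\beta_a+\delta\gamma
$$
on $Y$. They are $\iota$-invariant, so their Futaki invariants vanish by Lemma \ref{lem:futaki}. We claim that there is $\eta>0$ such that $\alpha(a,\delta)$ contains a cscK metric whenever $|a-a_0|\leq\eta$ and $0<\delta\leq\eta$.

Let $\chi\in h$ be the pullback to $V$ of a K\"ahler form on $B$, so that $0\leq\chi\leq C\om$ for some $C$. For any sequences $a_j\to a_0$ and $\delta_j\to0^+$, the forms
$$
\om_j=\pi^*\big(\om+(a_j-a_0)\chi\big)+\delta_j\om_Y\in\alpha(a_j,\delta_j)
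$$
are K\"ahler for large $j$. They converge smoothly to $\pi^*\om$, and they satisfy $\om_j\geq(1-C|a_j-a_0|)\pi^*\om$. By Proposition \ref{prop:resolution} and Theorem \ref{theo:BJT}, $[\om_j]$ contains an extremal metric for large $j$, and then a cscK metric by Lemma \ref{lem:futaki}. As the sequences were arbitrary, the claim follows.

The average scalar curvature $\bS_{\alpha(a,\delta)}$ is a rational function of $(a,\delta)$, regular near $(a_0,0)$. By the projection formula, it equals $r-d/a$ for $\delta=0$. We may take $\eta$ rational, and so small that the derivative of this function with respect to $a$ is positive in the range of the claim. For a small rational $\delta>0$, the rational classes $\alpha(a_0+\eta,\delta)$ and $\alpha(a_0-\eta,\delta)$ have respectively positive and negative average scalar curvature. Between them lies a class $\alpha=\alpha(a,\delta)$ with $\bS_\alpha=0$. All three contain cscK metrics. As $\alpha+sh=\alpha(a+s,\delta)$, the class $\alpha$ satisfies \eqref{eq:direction}.

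If $d=0$, we apply Theorem \ref{theo:AJL} directly to $V=(\P^1)^n$. The same argument shows that $\alpha=\pi^*c_1(V)+\delta\gamma$ contains a cscK metric for small rational $\delta>0$, with $\bS_\alpha$ close to $n$. Condition \eqref{eq:direction} holds with $h=\alpha$.
\end{proof}

\section{Horospherical actions}
\label{sec:horo}

Let $Y$ be a projective manifold and $T$ a maximal torus of $\LAut(Y)$, of rank $r\geq1$. We will say that a cscK class on $Y$ is {\it regular} if the map
$$
\beta\longmapsto(\bS_\beta,\Fut_\beta)\in\R\times\ft^*,
$$
defined on the K\"ahler cone, is a submersion at this class.

\subsection{Producing regular classes}
The next lemma relies on the balancing condition of Arezzo and Pacard \cite{AP}. The expansion \eqref{eq:expansion} is well known (see e.g. \cite{Sto}), and we include its short proof.

\begin{lemma}
\label{lem:regular}
Assume that $n=\dim Y\geq2$. Let $\alpha$ be a cscK class that satisfies \eqref{eq:direction} for some $h$. Then there is a blow-up $\pi:Y'\to Y$ at finitely many $T$-fixed points, with a regular cscK class $\alpha'$ such that $\bS_{\alpha'}=\bS_\alpha$.
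\end{lemma}

\begin{proof}
Fix $T_c$-invariant forms $\om\in\alpha$ and $\chi\in h$, with $\om$ K\"ahler. For small $s$, let $\mu_s$ be the moment map of $\om+s\chi$ with average zero. The image of $\mu_0$ is a polytope that contains the origin in its interior. Pick one fixed point $y_i$ above each of its vertices, and set $v_i(s)=\mu_s(y_i)$. The $v_i(0)$'s span $\ft^*$, and there are $b_i^0>0$ with
$$
\sum_i(b_i^0)^{n-1}v_i(0)=0.
$$
Let $Y'$ be the blow-up of $Y$ at the $y_i$'s, with exceptional divisors $E_i$. As $\LAut(Y')\subset\LAut(Y)$, the torus $T$ is still maximal. For small $s$ and small $a_i>0$, consider the K\"ahler classes
$$
\alpha(s,a)=\pi^*(\alpha+sh)-\sum_ia_iE_i .
$$

We compute their Futaki invariants with \eqref{eq:futaki}. Let $A_s=[\om+s\chi+\mu_s]$. The normalisation of $\mu_s$ and \eqref{eq:direction} give $\int_YA_s^{n+1}=0$ and $\int_Yc_1^T(Y)A_s^n=0$. In equivariant cohomology, we lift $\alpha(s,a)$ to $A'=\pi^*A_s-\sum a_iE_i$, and we have $c_1^T(Y')=\pi^*c_1^T(Y)-(n-1)\sum E_i$. A class pulled back from $Y$ acts on $E_i$ through its value at $y_i$; in particular $\pi^*A_s\cdot E_i=v_i(s)E_i$. Moreover, $\int E_i^j=0$ for $j<n$, and $\int E_i^n=(-1)^{n-1}$. Expanding, we find $\int A'^{\,n+1}=O(|a|^n)$ and
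\begin{equation}
\label{eq:expansion}
\Fut_{\alpha(s,a)}=-n(n-1)\sum_ia_i^{n-1}v_i(s)+O(|a|^n),
\end{equation}
all the terms being real analytic in $(s,a)$ near the origin.

It follows that the family of maps
$$
\Psi_t(s,b)=\big(\bS_{\alpha(s,tb)},\ t^{1-n}\,\Fut_{\alpha(s,tb)}\big)
$$
extends analytically to $t=0$, with
$$
\Psi_0(s,b)=\Big(\bS_{\alpha+sh},\ -n(n-1)\sum_ib_i^{n-1}v_i(s)\Big).
$$
At $(0,b^0)$, the map $\Psi_0$ takes the value $(\bS_\alpha,0)$. It is a submersion there, by \eqref{eq:direction} and because the $v_i(0)$'s span $\ft^*$. By the implicit function theorem, for small $t>0$ there are points $(s(t),b(t))$, converging to $(0,b^0)$, at which $\Psi_t$ takes the same value and is a submersion.

It remains to see that $\alpha'=\alpha(s(t),tb(t))$ contains a cscK metric for small $t$. As $-\sum b_i^0E_i$ is $\pi$-ample, we can choose invariant forms $\theta_i\in-[E_i]$ and $C>0$ such that $C\pi^*\om+\sum b_i\theta_i$ is K\"ahler for $b$ near $b^0$. We may also assume that $\pm\chi\leq C\om$. The forms
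$$
\om_t=\pi^*(\om+s(t)\chi)+t\sum_ib_i(t)\theta_i
$$
are then K\"ahler for small $t>0$. They converge smoothly to $\pi^*\om$, and they satisfy $\om_t\geq(1-C|s(t)|-Ct)\pi^*\om$. The morphism $\pi$ is of Fano type, with $\Gamma=0$. We conclude by Theorems \ref{theo:AJL} and \ref{theo:BJT}, together with Lemma \ref{lem:futaki}.
\end{proof}

\subsection{Bundles over flag manifolds}
We now use an adiabatic perturbation argument, in the manner of \cite{LS,ACGT}.

\begin{proposition}
\label{prop:bundle}
Let $P$ be a parabolic subgroup of a connected reductive group $G$, acting on $Y$ through a homomorphism $P\to T$. Assume that $Y$ has a regular cscK class $\alpha$. Then, for any $c$ close enough to $\bS_\alpha$, the manifold $\cY=G\times_PY$ carries a K\"ahler metric of constant scalar curvature $c$.
\end{proposition}

\begin{proof}
Let $K\subset G$ be a maximal compact subgroup. It acts transitively on $F=G/P$. We fix a $K$-invariant K\"ahler form $\om_F$, with Ricci form $\rho_F$, and we set $l=\dim F$. The holomorphic principal bundle $G\times_PT\to F$ has the $K$-invariant reduction $K\times_{K\cap P}T_c$. Its Chern connection has a $K$-invariant curvature form $\Theta$, of type $(1,1)$ and with values in $\ft$. This connection splits the tangent bundle of $\cY$ into complex vertical and horizontal subbundles.

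Let $\beta$ be a $T_c$-invariant closed real $(1,1)$-form on $Y$, with moment map $m$. The Chern--Weil construction associates to $\beta+m$ a $K$-invariant closed $(1,1)$-form $\widehat\beta$ on $\cY$. In the above splitting, it reads
$$
\widehat\beta=\beta\oplus\langle m,\Theta\rangle .
$$
Let $\om$ be an invariant K\"ahler form on $Y$, and $\mu$ its moment map with average zero. For small $\ep>0$, the form
$$
\Om=\widehat\om+\ep^{-1}\om_F=\om\oplus\ep^{-1}\big(\om_F+\ep\langle\mu,\Theta\rangle\big)
$$
is K\"ahler on $\cY$. By homogeneity, $v_\ep(x)=(\om_F+\ep\langle x,\Theta\rangle)^l/\om_F^l$ is constant along $F$. It is a polynomial in $\ep x$, with $v_0=1$. Up to a constant factor, the volume form of $\Om$ is $\nu\wedge\om_F^l$, where $\nu=v_\ep(\mu)\,\om^n$. The invariant volume form $\nu$ on $Y$ defines a metric on $-K_{\cY/F}$, whose curvature is the Chern--Weil image of $\Ric(\nu)+\lambda_\nu$. Hence the Ricci form of $\Om$ is
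$$
\Ric(\nu)\oplus\big(\rho_F+\langle\lambda_\nu,\Theta\rangle\big).
$$
The scalar curvature of $\Om$ is thus the $K$-invariant function whose restriction to the fibre $Y$ is
$$
S_\ep(\om):=S(\om)-\tr_\om dd^c\log v_\ep(\mu)+\ep\,\tr_{\om_F+\ep\langle\mu,\Theta\rangle}\big(\rho_F+\langle\lambda_\nu,\Theta\rangle\big).
$$
This expression is smooth in $\ep$ across $\ep=0$, and $S_0(\om)=S(\om)$.

Let now $\om_0\in\alpha$ be a $T_c$-invariant cscK metric. As $\alpha$ is regular, there is an affine family $(\om_y)$ of invariant K\"ahler forms through $\om_0$, with $y$ near $0\in\R^{r+1}$, such that $y\mapsto(\bS_{[\om_y]},\Fut_{[\om_y]})$ has invertible differential at $0$. For a small invariant function $\varphi$, denote by $\mu_{y,\varphi}$ the moment map of $\om_y+dd^c\varphi$ with average zero. We consider the equation
\begin{equation}
\label{eq:IFT}
S_\ep(\om_y+dd^c\varphi)=c+\langle\mu_{y,\varphi},\xi\rangle
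\end{equation}
in the H\"older space $C^{0,1/2}(Y)^{T_c}$. The unknowns are $(c,\xi)\in\R\times\ft$ and $\varphi\in C^{4,1/2}(Y)^{T_c}$, the latter being $L^2$-orthogonal to the affine functions of $\mu_{0,0}$.

For $(y,\ep)=(0,0)$, we have the solution $(\varphi,c,\xi)=(0,\bS_\alpha,0)$. The linearisation of \eqref{eq:IFT} in the unknowns at this solution is
$$
(\dot\varphi,\dot c,\dot\xi)\longmapsto-\cD^*\cD\dot\varphi-\dot c-\langle\mu_{0,0},\dot\xi\rangle,
$$
where $\cD^*\cD$ is the Lichnerowicz operator of $\om_0$, suitably normalised. This operator is elliptic and self-adjoint. Its kernel on $T_c$-invariant functions consists of the invariant Killing potentials, which are the affine functions of $\mu_{0,0}$ because $T$ is maximal. The linearisation is therefore an isomorphism, and \eqref{eq:IFT} has solutions $(\varphi,c,\xi)(y,\ep)$ that depend smoothly on $(y,\ep)$ near $(0,0)$.

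For $\ep=0$, integrating \eqref{eq:IFT} against $1$ and against $\mu_{y,\varphi}$ gives
$$
c(y,0)=\bS_{[\om_y]},\qquad N_y\big(\xi(y,0)\big)=\Fut_{[\om_y]},
$$
where $N_y:\ft\to\ft^*$ is the isomorphism given by the $L^2$ product of normalised Hamiltonians. As $\xi(0,0)=0$, the map $y\mapsto(c,\xi)(y,0)$ has invertible differential at $0$. Hence, for a small fixed $\ep>0$, the image of $y\mapsto(c,\xi)(y,\ep)$ contains a neighbourhood of $(\bS_\alpha,0)$. For any $c$ near $\bS_\alpha$, we obtain a solution of $S_\ep(\om_y+dd^c\varphi)=c$. It is smooth by elliptic regularity, and the associated form $\Om$ is the required metric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:horo}]
Let $G/S\times C\subset X$ and $P$ be as in Section \ref{sec:intro}, and set $T=P/S$. Denote by $Z\subset X$ the closure of $P/S\times C$. It is stable under $P$. The subgroup $S$ is normal in $P$, so it acts trivially on $Z$. Thus $Z$ is a projective variety of dimension $r+d\geq2$, with an effective action of the non-trivial torus $T$. The $G$-equivariant morphism
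$$
G\times_PZ\to X,\qquad[g,z]\mapsto g\cdot z,
$$
is birational, as it identifies $G\times_P(P/S\times C)$ with $G/S\times C$.

By Propositions \ref{prop:resolution} and \ref{prop:metrics} and Lemma \ref{lem:regular}, there is a $T$-modification $Y'\to Z$, with $T$ maximal in $\LAut(Y')$, that has a regular cscK class $\alpha'$. Moreover, $\bS_{\alpha'}>0$ if $d=0$, and $\bS_{\alpha'}=0$ if $d\geq1$. The manifold $G\times_PY'$ is projective, since a $T$-linearised ample line bundle on $Y'$ induces a relatively ample one over $G/P$. It is therefore a $G$-modification of $X$, and Proposition \ref{prop:bundle} provides the metrics.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
We use that a cscK manifold has a reductive linear automorphism group \cite{Mat,Lich}.

The orbits of $\SL_2$ on $\FF_2=\P(\cO_{\P^1}\oplus\cO_{\P^1}(2))$ are two disjoint sections and their complement. The inverse of an $\SL_2$-modification $Y\to\FF_2$ is defined away from a finite invariant set, which must be empty. So $Y\simeq\FF_2$, whose automorphism group is not reductive. This proves (i).

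For (ii), recall that a root of a complete smooth fan is a character that takes the value $-1$ on one primitive ray generator, and is non-negative on all the others. The automorphism group of the toric manifold is reductive if and only if the set of roots is symmetric \cite{Dem,Nill}. Let $(e_1,\dots,e_n)$ be the standard basis of $\Z^n$, and set
$$
e_0=-(e_1+\dots+e_{n-1})+n\,e_n .
$$
Consider the fan whose maximal cones are spanned by $n-1$ of the vectors $e_0,\dots,e_{n-1}$ and one of $\pm e_n$. It defines the bundle $\P(\cO\oplus\cO(n))$ over $\P^{n-1}$. The character $m=(1,\dots,1)$ takes the value $-1$ on $-e_n$, and is at least $1$ on every other ray generator.

This property is preserved when we blow up a fixed point. Indeed, the new generator is the sum of the $n$ generators of a maximal cone, so $m$ takes on it a value at least $(n-1)-1\geq1$. On any iterated blow-up at fixed points, $m$ is thus a root, while $-m$ is not.
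\end{proof}

\begin{example}
Let $\SL_2$ act on $\FF_2\times\P^1$, trivially on the second factor. The action is horospherical with $(r,d)=(1,1)$. Although $\FF_2$ has no equivariant cscK modification, Theorem \ref{theo:horo} gives an $\SL_2$-modification of $\FF_2\times\P^1$ with a scalar-flat K\"ahler metric.
\end{example}

\begin{example}
Let $T$ be any non-trivial subtorus of $\mathrm{PGL}_{n+1}$ of rank less than $n$. By Theorem \ref{theo:torus} and Proposition \ref{prop:resolution}, $\P^n$ has a $T$-modification with a scalar-flat K\"ahler metric, on which $T$ is a maximal torus of automorphisms.
\end{example}

\section{Discussion and perspectives}
\label{sec:discuss}

\subsection{The modification and the K\"ahler class}
In Theorem \ref{theo:torus}, the morphism $Y\to V_1$ is a composition of blow-ups with smooth centres, but we make no such claim for $Y\to X$. It would be interesting to know whether this can always be arranged. The scalar-flat classes, and the classes in Theorem \ref{theo:horo}, are obtained by continuity arguments, and we do not know whether they can be taken rational.

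\subsection{Other actions}
Our construction uses two facts: the general orbit is built from a torus and a flag manifold, and the quotient $B$ has enough divisors. This leaves the following questions.
\begin{enumerate}
\item Which spherical varieties have an equivariant modification with a cscK metric?
\item Does Theorem \ref{theo:torus} hold for all groups whose identity component is a torus?
\item Does it hold for Hamiltonian torus actions on non-projective compact K\"ahler manifolds?
\end{enumerate}

\end{document}
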